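# A short proof that the positive λ-calculus and the open value substitution calculus are equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli and Wu proved that the open value substitution calculus, its core of directly useful steps, and the explicit positive λ-calculus are termination equivalent. We give a short, self-contained proof. Replace every free variable by a constant that absorbs its arguments, run ordinary call-by-value evaluation, and count the function calls. In each of the three calculi, every maximal reduction has exactly that many multiplicative steps. The proof uses no simulation, postponement, confluence or types.

## 1. Known results and what is new

The positive λ-calculus is due to Wu [3], building on Miller and Wu [2]. Accattoli and Wu [1] translate a micro-step version of the open value substitution calculus (VSC) [4] into it. Their main result is that the following are equivalent:

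- t is weakly normalizing in the open VSC;
- t is weakly normalizing for core reduction;
- the translation ⟦t⟧ is weakly normalizing in the explicit positive calculus.

The same equivalences hold for the existence of a diverging reduction, and weak and strong normalization coincide [1, §6 and §8].

Their development goes through:

- postponement of garbage collection;
- a theory of useful contexts;
- a factorization theorem postponing non-useful steps;
- a simulation of core steps;
- a grammar of core normal forms, and their preservation by the translation;
- the diamond property of the positive calculus.

I know of no other proof. The sequel [5] refers to [1] for the translation. The closest recent work, by Barenbaum, Kesner and Milicich [6], proves the VSC termination equivalent to a different useful strategy by means of non-idempotent intersection types. Such types also give exact step counts for open call-by-value [7].

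**What is new.** Section 3 proves the whole equivalence, for the same calculi and the same translation, without any of the six ingredients above. It uses one four-rule evaluator and four short lemmas, and assumes no external result. It also gives the exact number of multiplicative steps of every maximal reduction.

The factorization and simulation theorems of [1] have independent interest, so Section 4 gives short direct proofs of them as well. Section 3 does not depend on Section 4. The diamond property is neither used nor reproved.

**Borrowed ideas.** Comparing calculi through a common invariant is the method of [6, 8], where the invariant is typability. Testing an open term by a closing substitution goes back to Paolini and Ronchi Della Rocca [9]. Our constant is an accumulator of Grégoire and Leroy [10] that forgets its arguments. The laws in §3.1 are Moggi's laws for `let` [11], with a step count added as in improvement theory [12].

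## 2. Definitions and statement

The definitions are those of [1]. Terms are taken up to α-equivalence. Bound names are chosen distinct from each other and from free names, so no rule captures a variable by accident. We write t{x←v} for capture-avoiding substitution.

### The open VSC

    terms                   t, u, r, s ::= v | tu | t[x←u]
    values                  v ::= x | λx.t
    substitution contexts   L ::= ⟨·⟩ | L[x←u]
    open contexts           O ::= ⟨·⟩ | Ot | tO | O[x←t] | t[x←O]

The *explicit substitution* (ES) in t[x←u] binds x in t. An *answer* is a term L⟨λx.t⟩. A *surface* occurrence is one that is not under a λ. The relation →vsc is the closure under open contexts of:

    (m)    L⟨λx.t⟩ u       ↦  L⟨t[x←u]⟩
    (e)    O⟨x⟩[x←L⟨v⟩]    ↦  L⟨O⟨v⟩[x←v]⟩     (O captures neither x nor fv(v))
    (gc)   t[x←L⟨v⟩]       ↦  L⟨t⟩             (x ∉ fv(t))

A context is *useful* if it has the form O⟨L u⟩. An occurrence is *applied* if its context in the whole term is useful. An e-step is of kind:

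- **e_var** if v is a variable;
- **e_u** (useful) if v is an abstraction and the replaced occurrence is applied;
- **e_nu** (non-useful) otherwise.

*Core reduction* →core consists of the m, e_var and e_u steps.

### The explicit positive calculus

    p, q ::= x | p[x←b]      b ::= yz | λy.p | (λy.p)z      E ::= ⟨·⟩ | E[x←b]

Every positive term is uniquely of the form E⟨z⟩. The relation →pos is the closure under contexts E of:

    (m+)    p[x←(λy.E⟨z⟩)w]       ↦  E⟨p{x←z}⟩{y←w}
    (e+)    E⟨p[x←yz]⟩[y←λw.q]    ↦  E⟨p[x←(λw.q)z]⟩[y←λw.q]
    (gc+)   p[x←λy.q]             ↦  p                 (x ∉ fv(p))

Positive terms are VSC terms, and e+ and gc+ steps are special cases of e and gc steps. The m and m+ steps are called *multiplicative*.

### The translation

Below, y is fresh and ⟦u⟧ = E′⟨z⟩.

    ⟦x⟧    = x                  ⟦t[x←u]⟧ = E′⟨⟦t⟧{x←z}⟩
    ⟦λx.t⟧ = y[y←λx.⟦t⟧]        ⟦tu⟧     = E⟨E′⟨y[y←fz]⟩⟩

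In the clause for tu, the context E and the value f are determined as follows.

- If t is not an answer, then ⟦t⟧ = E⟨f⟩ with f a variable.
- If t is an answer, then ⟦t⟧ = E⟨w[w←f]⟩ with f an abstraction.

To see that the second case makes sense, iterate the ES clause. For each L this gives a context E_L and a composite σ_L of renamings of variables bound by L such that

    ⟦L⟨s⟩⟧ = E_L⟨⟦s⟧σ_L⟩   for all s.                                  (1)

For t = L⟨λx.s⟩ we get E = E_L and f = λx.⟦s⟧σ_L, which is how [1] writes this clause. Note that fv(⟦t⟧) ⊆ fv(t).

### The main theorem

A reduction is *maximal* if it is infinite or ends in a normal form.

**Theorem 1.** For every VSC term t there is c(t) ∈ ℕ ∪ {∞} such that

- every maximal →vsc reduction from t,
- every maximal →core reduction from t, and
- every maximal →pos reduction from ⟦t⟧

has exactly c(t) multiplicative steps, and is finite if and only if c(t) < ∞.

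Maximal reductions always exist. So in each of the three systems, weak normalization and strong normalization are both equivalent to c(t) < ∞, and divergence is equivalent to c(t) = ∞. This gives both termination equivalence theorems of [1] and its corollary on uniform normalization.

## 3. Proof of Theorem 1

### 3.1 The evaluator

Add a constant •, regarded as a value, and let d range over closed values. For closed terms, define t ⇓ₙ d ("t evaluates to d with n calls") inductively:

    d ⇓₀ d
    t[x←u] ⇓ᵢ₊ⱼ d′      if  u ⇓ᵢ d  and  t{x←d} ⇓ⱼ d′
    tu ⇓ᵢ₊ⱼ •           if  t ⇓ᵢ •  and  u ⇓ⱼ d
    tu ⇓ᵢ₊ⱼ₊ₖ₊₁ d′      if  t ⇓ᵢ λx.s,  u ⇓ⱼ d  and  s{x←d} ⇓ₖ d′

The rules are deterministic. Put ev(t) = (n, d) if t ⇓ₙ d, and ev(t) = ⊥ if there is no such pair. Put k + (n, d) = (k+n, d) and k + ⊥ = ⊥.

An *environment* ρ maps all variables to closed values, and tρ is the corresponding closed instance of t. Let ρ• send every variable to •. Define

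    c(t) = n  if  tρ• ⇓ₙ d for some d,        c(t) = ∞  otherwise.

Write **t ≈ₖ u** if ev(tρ) = k + ev(uρ) for every ρ, and write ≈ for the equivalence relation ≈₀. Indices add when these relations are composed, and t ≈ₖ u implies c(t) = k + c(u).

Each ≈ₖ is closed under open contexts. Indeed, the rules for applications and ESs evaluate a closed instance of each immediate subterm exactly once, use only its value, and add its count to the total.

We need four laws:

    (V)   t[x←v]    ≈   t{x←v}
    (I)   x[x←t]    ≈   t
    (B)   (λx.t)u   ≈₁  t[x←u]
    (F)   A⟨L⟨s⟩⟩   ≈   L⟨A⟨s⟩⟩     for A of the form ⟨·⟩u, v⟨·⟩ or t[x←⟨·⟩]

The first three are read off the rules. For (F), by iteration it suffices to take L = ⟨·⟩[y←r], where y is not free in A. After closing by ρ, both sides evaluate r to some d, then s{y←d} to some d′, then A⟨d′⟩, and add the three counts.

Combining (F) and (V) gives

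    (S)   t[x←L⟨v⟩]  ≈  L⟨t{x←v}⟩.

### 3.2 Four lemmas

**Lemma 1 (steps).** If t → u by a multiplicative step, then t ≈₁ u. If t → u by an e or gc step, then t ≈ u.

*Proof.* By closure under open contexts, we need only consider root steps.

For m, (F) and (B) give L⟨λx.t⟩u ≈ L⟨(λx.t)u⟩ ≈₁ L⟨t[x←u]⟩.

For gc, apply (S).

For e, (S) and (V) give

    O⟨x⟩[x←L⟨v⟩] ≈ L⟨O⟨x⟩{x←v}⟩ = L⟨O⟨v⟩{x←v}⟩ ≈ L⟨O⟨v⟩[x←v]⟩.

For m+, (B), (S) and (V) give

    p[x←(λy.E⟨z⟩)w] ≈₁ p[x←E⟨z⟩[y←w]] ≈ E⟨p{x←z}⟩[y←w] ≈ E⟨p{x←z}⟩{y←w}.  ∎

**Lemma 2 (normal forms).** If t is core-normal, then c(t) = 0.

*Proof.* Every term is uniquely L⟨h⟩ with h a value or an application. Call h its *head*. Call a variable *inert* if it is free in t, or is bound in t by an ES whose content has an application as head. Call a subterm *inert* if its head is an application or an inert variable.

In every surface application s₁s₂ of t, the term s₁ is inert. Otherwise its head is an abstraction, giving an m-step, or an applied variable bound by some [x←L⟨v⟩], giving an e_var or e_u step.

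We prove the following by induction on surface subterms s of t: *if ρ sends all inert variables to •, then sρ ⇓₀ d for some d, and d = • when s is inert.*

- For a value this is immediate.
- For s₁s₂, induction gives s₁ρ ⇓₀ • and s₂ρ ⇓₀ d. Hence (s₁s₂)ρ ⇓₀ •.
- For s₁[x←s₂], induction gives s₂ρ ⇓₀ d, with d = • if x is inert. So the induction hypothesis applies to s₁ and ρ[x:=d]. This suffices, because s and s₁ have the same head.

Now take s = t and ρ = ρ•. ∎

**Lemma 3 (bookkeeping terminates).** There is no infinite sequence of e and gc steps.

*Proof.* Write a term as a word, with applications written (t u), ESs written t[x←u], and no other parentheses. Treat each surface value as a single *letter*, so that bodies of abstractions are hidden. Then L⟨t⟩ is the word tL, and the two steps read:

    e:     … x … [x←vL] …   →   … v … [x←v]L …
    gc:        … [x←vL] …   →   … L …

Neither step creates or reorders opening brackets.

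Let x₁, …, xₙ be the variables bound by the surface ESs of the initial term, with their opening brackets listed from right to left. Give the letter xᵢ weight i+1, and every other letter weight 1.

An ES opens to the right of all the occurrences it binds. Hence the letter v in [xᵢ←vL] is lighter than xᵢ. So an e-step makes one letter lighter, and a gc-step deletes a letter. Both decrease the total weight. ∎

Let **t°** be the term obtained from t by replacing each surface abstraction λx.s by λx.⟦s⟧.

**Lemma 4 (translation).** t° ≈ ⟦t⟧.

*Proof.* By induction on t. A variable is unchanged, and the case of an abstraction is (I). Let ⟦u⟧ = E′⟨z⟩. For an ES, (S) gives

    t°[x←u°] ≈ ⟦t⟧[x←E′⟨z⟩] ≈ E′⟨⟦t⟧{x←z}⟩ = ⟦t[x←u]⟧.

For an application, we have ⟦t⟧ ≈ E⟨f⟩ in both cases of the definition, by (I) in the answer case. Then (F), used twice, and (I) give

    t°u° ≈ E⟨f⟩ E′⟨z⟩ ≈ E⟨E′⟨fz⟩⟩ ≈ ⟦tu⟧.  ∎

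### 3.3 Conclusion

For any of the three reductions, call a function φ from terms to ℕ ∪ {∞} a *counter* if:

- φ(t) = 1 + φ(u) for each multiplicative step t → u;
- φ(t) = φ(u) for each other step t → u;
- φ vanishes on normal forms.

**A counter determines all maximal reductions.** A finite maximal reduction from t has exactly φ(t) multiplicative steps. An infinite one has infinitely many by Lemma 3, which forces φ(t) = ∞. So every maximal reduction from t has exactly φ(t) multiplicative steps, and it is finite if and only if φ(t) < ∞. In particular, each of the three reductions has at most one counter.

**The function c is a counter for all three reductions.** By Lemmas 1 and 2, it suffices that all their normal forms are core-normal. This is clear for →vsc and →core. A positive term has no e_var step, its m-redexes are contents of m+ redexes, and its e_u steps are e+ steps. So →pos normal forms are core-normal too.

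**Finally, c(⟦t⟧) = c(t).** By Lemma 4, c(⟦t⟧) = c(t°). By uniqueness, it suffices to show that t ↦ c(t°) is a counter for →core.

The map ° changes only bodies of abstractions and adds no free variables. It therefore sends e-steps to e-steps, and core-normal terms to core-normal terms. Lemmas 1 and 2 then give the last two conditions. For an m-step, Lemmas 1 and 4 give

    (L⟨λx.s⟩r)° = L°⟨λx.⟦s⟧⟩r° ≈₁ L°⟨⟦s⟧[x←r°]⟩ ≈ (L⟨s[x←r]⟩)°,

and this extends to open contexts. Theorem 1 is proved. ∎

**Corollary.** If t is core-normal, then ⟦t⟧ has no m+ or e+ step.

*Proof.* We have c(⟦t⟧) = 0, so no reduction from ⟦t⟧ contains an m+ step. An e+ step would create an m+ redex. ∎

So preservation of normal forms, an ingredient of [1], is here a consequence.

**Remark.** The proof also covers the naive translation, which uses the non-answer clause for every application. It is rejected in [1, §7] because it does not induce a simulation, but Lemma 4 holds for it with the same proof.

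## 4. Complements: factorization and simulation

These two theorems of [1] concern the shape of reductions. We prove them with their original statements.

### 4.1 Factorization

**Theorem 2** ([1, §6]). A reduction from t to u made of m and e steps can be rearranged into core steps followed by e_nu steps, with the same number of m-steps.

*Proof.* Use the words of Lemma 3. A letter is applied exactly when it immediately follows "(". An e-step on x does two things. It overwrites an occurrence of x by the letter that follows "[x←", and it moves the closing bracket of that ES to just after the copied letter. These bracket moves are idempotent, and they commute with each other and with overwriting. An e-step does not change which positions are applied.

Consider an e_nu step that overwrites x, at a non-applied position a, by an abstraction v. Suppose a core step follows. There are three cases.

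1. *It is an e-step that copies a letter at a position other than a.* It overwrites neither copy of v, since v is not a variable. So the two steps commute and keep their kinds.

2. *It is an e-step that copies the letter at a onto a position a′ holding y.* Then the initial word contains "[y←x". The position a′ is applied, since a core step copies an abstraction there. As in [1], we instead overwrite a′ by x (e_var), then a′ by v (e_u), then a by v (e_nu). Both reductions put v at a and a′ and move the closing brackets of x and y.

3. *It is an m-step, rewriting a factor (v′L r) with v′ = λy.s to s[y←r]L.* The letter v′ is applied, so it is not at a, and this application was already a redex. Firing it first leaves a non-applied and leaves v just after "[x←". The factor [x←vL′] is disjoint from the redex, or lies within L or r, or contains the redex within L′. In each situation the bracket move commutes with the m-step. So the two steps commute.

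Thus an e_nu step followed by a core step can be replaced by core steps followed by a *single* e_nu step, with the same number of m-steps. Iterating moves one e_nu step past any core reduction. Do this for each e_nu step, starting from the last. ∎

### 4.2 Simulation

**Theorem 3** ([1, §7]). For every core reduction δ from t to t′ there is a →pos reduction ε from ⟦t⟧ to ⟦t′⟧ with the same number of multiplicative steps. The length of ε is at least the number of m and e_u steps of δ, and at most three times the length of δ.

*Proof.* It suffices to show that the translation sends:

- an e_var step to an equality;
- an e_u step to one e+ step;
- an m-step to one m+ step, possibly followed by one e+ step and one gc+ step.

We use three identities. The first holds by induction on t, since renaming does not affect being an answer. The other two follow from (1), since L⟨t⟩ is an answer exactly when t is.

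    ⟦t{x←y}⟧ = ⟦t⟧{x←y}                                                 (2)
    ⟦L⟨t⟩u⟧ = ⟦L⟨tu⟩⟧,        ⟦t[x←L⟨u⟩]⟧ = ⟦L⟨t[x←u]⟩⟧                 (3)

**Frames.** For p = E⟨z⟩, put q{x⇐p} = E⟨q{x←z}⟩. A *frame* is a composite of maps of the forms

    p ↦ E⟨p⟩,        p ↦ p{x←z},        p ↦ q{x⇐p}.

A frame sends each positive step to a step of the same kind. This is clear for the first two forms. The third commutes with plugging into a context E and with renaming variables not free in q, and it adds only free variables of q. So it too sends instances of each rule to instances of that rule.

By the definition of the translation, each of ⟦s[x←r]⟧, ⟦r[x←s]⟧ and ⟦rs⟧ is obtained by applying to ⟦s⟧ a frame that does not depend on s. If s is not an answer, then also ⟦su⟧ = Kᵤ(⟦s⟧), where

    Kᵤ(p) = (E′⟨y[y←hz]⟩){h⇐p},       with ⟦u⟧ = E′⟨z⟩ and h fresh.

**Claim.** For each O there is a frame K, binding or renaming only fresh variables and variables bound in O, such that for all s:

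- ⟦O⟨s⟩⟧ = K(⟦s⟧) if O is not useful;
- ⟦O⟨s⟩⟧ = K(⟦su⟧) if O = O′⟨L u⟩.

We argue by induction on the depth of the hole. For ⟨·⟩ and ⟨·⟩u, take the identity. For O₁[x←r], r[x←O₁] and rO₁, compose the frame of O₁ with the frame just described. Do the same for O₁r when O₁ is an application.

The remaining contexts are O₁[x←r]u and r[x←O₁]u. By (3), replace them by (O₁u)[x←r] and (ru)[x←O₁], and apply the induction hypothesis to O₁u and O₁ respectively. None of these operations changes whether the hole is applied, or to which argument. This proves the Claim.

Now consider a core step O⟨s⟩ → O⟨s′⟩, where s ↦ s′ is a root step. By the Claim we may assume that O is ⟨·⟩ or ⟨·⟩u. This does not change the kind of the step.

**Exponential steps.** Let s = O₁⟨x⟩[x←L⟨v⟩] and O₂ = O⟨O₁⟩. By (3) and (1), it suffices to compare the translations of O₂⟨x⟩[x←v] and O₂⟨v⟩[x←v]. If v is a variable, they are equal by (2).

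Otherwise O₂ is useful. With f = v°, the Claim gives these two translations as

    K(E′⟨y[y←xz]⟩)[x←f]      and      K(E′⟨y[y←fz]⟩)[x←f],

where K neither binds nor renames x or a free variable of f. Each map composing K keeps the two terms identical except for the function in this one application. So they are related by one e+ step.

**Multiplicative steps.** If ⟦r⟧ = E′⟨z⟩, then

    ⟦(λx.t)r⟧ = E′⟨y[y←(λx.⟦t⟧)z]⟩  →m+  E′⟨⟦t⟧{x←z}⟩ = ⟦t[x←r]⟧.

By (3) and (1), it follows that ⟦s⟧ →m+ ⟦s′⟧ for every root m-step. This settles the case O = ⟨·⟩.

If O = ⟨·⟩u, then ⟦su⟧ = Kᵤ(⟦s⟧) →m+ Kᵤ(⟦s′⟧), because s is not an answer. The last term is ⟦s′u⟧ unless s′ is an answer. In that case write ⟦s′⟧ = E⟨w[w←f]⟩ and ⟦u⟧ = E′⟨z⟩. Then

    Kᵤ(⟦s′⟧) = E⟨E′⟨y[y←wz]⟩[w←f]⟩  →e+ →gc+  E⟨E′⟨y[y←fz]⟩⟩ = ⟦s′u⟧.  ∎
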